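# Monochromatic products: Prendiville's problem and the two-colour random threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prendiville asked for the minimum number of monochromatic solutions of $xy=z$ in a 3-colouring of $\{2,\dots,N\}$. We show that it is asymptotic to $\frac15(N/16)^{1/5}\log N$. We also find the asymptotic answer for four colours, and show that for every number of colours the exponent is the reciprocal of a continuous Schur number. Finally, we prove that the threshold for a random subset of $\{2,\dots,n\}$ to contain a monochromatic product in every 2-colouring is $n^{-1/10+o(1)}$.

## 1. Introduction

Intervals consist of integers unless stated otherwise. A *triple* is an ordered triple $(x,y,z)$ of integers with $x,y\ge2$ and $xy=z$, and $z$ is its *top*. We study the following quantities.

- $m_r(N)$ is the minimum number of monochromatic triples in an $r$-colouring of $[2,N]$.
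- $u_r(N)$ is the minimum number of elements that must be deleted from $[2,N]$ so that the rest has an $r$-colouring with no monochromatic triple.

We also study the random set $[2,n]_p$, which contains each element of $[2,n]$ independently with probability $p$.

At the 2022 British Combinatorial Conference, Prendiville asked for $m_3(N)$ (see [1]). Mattos, Mergoni Cecchelli and Parczyk [4, Problems 2 and 3] ask for $m_r(N)$ and the shape of optimal colourings, and for the threshold at which every $r$-colouring of $[2,n]_p$ has a monochromatic triple. For the threshold they single out $r=2$.

Call a colouring of a set of reals *sum-free* if it has no monochromatic solution of $x+y=z$. The Schur number $S(r)$ is the least $S$ such that $[1,S]$ has no sum-free $r$-colouring. The continuous Schur number $I(r)$ is the infimum of those $T$ for which the *real* interval $[1,T]$ has no sum-free $r$-colouring. We have $I(r)\le S(r)$. For $r=1,2,3$ both numbers equal $2,5,14$ respectively, and equality in general is open [1].

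### Previous results

Aragão, Chapman, Ortega and Souza [1] proved that $m_2(N)\sim 2^{-3/2}N^{1/2}\log N$, with a stability theorem for two colours. For general $r$ they proved
$$c_rN^{1/S(r-1)}\le m_r(N)\le C_rN^{1/I(r-1)}\log N .$$
This left the order of magnitude open for $r=3,4$, and the exponent open for $r\ge5$.

In [4] it is shown that $(1-o(1))N^{1/S(r)}\le u_r(N)\le N^{1/S'(r)}$. Here $S'(r)\le I(r)$ is the double-sum Schur number, and $S'(4)=41<45=S(4)$.

Lidón, Martínez, Morris and Ortega [3] proved that the two-colour threshold lies between $n^{-1/9-o(1)}$ and $n^{-1/11}$.

### New results

**Theorem 1.** For every fixed $r\ge1$,
$$m_{r+1}(N)=N^{1/I(r)+o(1)}\qquad\text{and}\qquad u_r(N)=N^{1/I(r)+o(1)}.$$

**Theorem 2.** We have
$$m_3(N)\sim\frac15\Big(\frac N{2^4}\Big)^{1/5}\log N,\qquad m_4(N)\sim\frac1{14}\Big(\frac N{2^{13}}\Big)^{1/14}\log N .$$
Moreover, let $r\in\{3,4\}$ and $S=S(r-1)$. For every $\varepsilon>0$ there is $\gamma>0$ such that, for large $N$, every $r$-colouring of $[2,N]$ with at most $N^{1/S+\gamma}$ monochromatic triples is constant on $[2,N^{1/S-\varepsilon}]$.

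**Theorem 3.** Fix $\varepsilon>0$. Each of the following holds with probability tending to 1.

1. If $p\ge n^{-1/10}(\log n)^2$, then every 2-colouring of $[2,n]_p$ has a monochromatic triple.
2. If $p\le n^{-1/10-\varepsilon}$, then some 2-colouring of $[2,n]_p$ has no monochromatic triple.

We do not determine the numerical value of $I(r)$ for $r\ge4$, or the threshold for three or more colours.

We use the theorems of Ramsey and van der Waerden, Chebyshev's estimate for the number of primes, the divisor bound $\max_{x\le N}d(x)=N^{o(1)}$, and Janson's inequality.

## 2. The exponent for every number of colours

Earlier lower bounds use progressions $a,a^2,a^3,\dots$, which detect only the integer Schur number. We use products of distinct numbers instead. Ramsey's theorem makes the colour of such a product depend only on the number of factors.

Extend each colouring $\chi$ of $[2,N]$ by setting $\chi(x)=*$ for $x=1$ and for $x>N$. Write $\Pi U$ for the product of the elements of a set $U$.

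**Lemma 4.** Fix positive integers $r,q$ and $m\le h$, fix $\gamma>0$, and let $N$ be large. Let $\chi$ be an $r$-colouring of $[2,N]$, and let $W$ be a set of at most $q$ positive integers. Suppose that $\mathcal A,Z\subseteq[2,N]$ satisfy $|\mathcal A|^m\ge N^\gamma(|Z|+1)$. Then there are an $h$-element set $H\subseteq\mathcal A$ and a function $\phi$ such that, for all $w\in W$ and $U\subseteq H$:

- $\chi(w\,\Pi U)=\phi(w,|U|)$;
- $w\,\Pi U\notin Z$ whenever $|U|\ge m$.

*Proof.* Colour each set $U$ of size at most $h$ by the vector $(\chi(w\,\Pi U))_{w\in W}$. By Ramsey's theorem there is $L=L(r,q,h)$ such that every $L$-subset of $\mathcal A$ contains an $h$-set with the first property.

Call $U\subseteq\mathcal A$ *spoiled* if $m\le|U|\le h$ and $w\,\Pi U\in Z$ for some $w\in W$. By the divisor bound there are at most $|Z|N^{o(1)}$ spoiled sets. A random $L$-subset of $\mathcal A$ contains a given spoiled set with probability at most $(L/|\mathcal A|)^m$. Hence some $L$-subset contains none. ∎

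Unless stated otherwise, $Z$ will be the set of tops of monochromatic triples. Taking disjoint subsets of $H$ then gives the following property.

**(P)** If $w,w',ww'\in W$ and $m\le t+t'\le h$, then we cannot have
$$\phi(w,t)=\phi(w',t')=\phi(ww',t+t')\ne*.$$

The next lemma removes one colour. Its use of van der Waerden's theorem comes from [1, Lemma 2.1].

**Lemma 5.** There is $J=J(r,h)$ with the following property. Suppose that in Lemma 4 we have $W\supseteq\{1,2,4,\dots,2^J\}$ and $2^J\,\Pi H\le N$. Then for some integer $0\le j_0\le J/h$, the map $t\mapsto\phi(2^{j_0t},t)$ is a sum-free colouring of $[m,h]$ that omits one of the $r$ colours.

*Proof.* Colour $j\in[0,J/h]$ by the vector $(\phi(2^{jt},t))_{t\in[m,h]}$. If $J$ is large, there is a monochromatic progression $j_0+id$, $0\le i\le h!$, with $d\ge1$. Taking $i=h!/t$ gives
$$\phi(2^{j_0t},t)=\phi(2^{j_0t+h!d},t)\qquad(m\le t\le h).$$
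By (P), none of these values equals $\phi(2^{h!d},0)=\chi(2^{h!d})$. The map is sum-free, again by (P). ∎

*Proof of Theorem 1.* For the upper bounds, let $1<T<I(r)$ and take a sum-free $r$-colouring of the real interval $[1,T]$. As in [1, 4], give $x\in[N^{1/T},N]$ the colour of $T\log x/\log N$. This creates no monochromatic triple. Deleting the smaller integers gives $u_r(N)\le N^{1/T}$. Giving them a new colour shows that $m_{r+1}(N)=O(N^{1/T}\log N)$.

For the lower bounds, let $T>I(r)$. By compactness, some finite set of positive reals, with ratio of largest to smallest element less than $T$, has no sum-free $r$-colouring. The relations $x+y=z$ among its elements define a rational linear subspace, in which rational points are dense. We may therefore perturb the elements to rationals while keeping all these relations. Clearing denominators, we obtain positive integers $m\le h$ such that $h/m<T$ and $[m,h]$ has no sum-free $r$-colouring.

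Let $J=J(r+1,h)$, and let $\mathcal A$ be the set of primes up to $(N/2^J)^{1/h}$. Then $|\mathcal A|^m=N^{m/h-o(1)}$, so Lemma 4 applies whenever $|Z|\le N^{1/T}$.

If an $(r+1)$-colouring had at most $N^{1/T}$ monochromatic triples, Lemma 5 would give a sum-free $r$-colouring of $[m,h]$. Hence $m_{r+1}(N)>N^{1/T}$.

If $u_r(N)\le N^{1/T}$, let $Z$ be the deleted set, colour it arbitrarily, and apply Lemma 4 with $W=\{1\}$. Then $\phi(1,\cdot)$ is a sum-free $r$-colouring of $[m,h]$, again a contradiction. Letting $T\to I(r)$ completes the proof. ∎

## 3. Three and four colours

In this section $r\in\{3,4\}$, $S=S(r-1)\in\{5,14\}$, and
$$M=(N/2^{S-1})^{1/S}.$$
The asymptotic formulas in Theorem 2 say that $m_r(N)\sim M\log M$.

Let $P=[1,S-1]\setminus\{7\}$. Let $\sigma$ be the $(r-1)$-colouring of $P$ with the following classes:
$$\begin{aligned}
r=3:&\quad \mathsf A=\{1,4\},\quad \mathsf B=\{2,3\};\\
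r=4:&\quad \mathsf A=\{1,4,10,13\},\quad \mathsf B=\{2,3,11,12\},\quad \mathsf C=\{5,6,8,9\}.
\end{aligned}$$
We use these letters for the colours too, and call the remaining colour red.

### 3.1 The construction

Put $Y=2M$, so that $N=Y^S/2$. Partition $[2,N]$ into the intervals
$$R_1=[2,Y/2],\qquad R_t=(Y^t/4,\,Y^t/2]\quad(2\le t\le S),\qquad D_t=(Y^t/2,\,Y^{t+1}/4]\quad(1\le t<S).$$
Colour every $R_t$ red. Give $D_t$ the colour $\sigma(t)$, and when $r=4$ give $D_7$ the colour $\mathsf C$. This extends the two-colour construction in [1].

A product of elements of $D_s$ and $D_t$ that is at most $N$ is red or lies in $D_{s+t}\cup D_{s+t+1}$. By inspection, when $D_s$ and $D_t$ have the same colour, neither $D_{s+t}$ nor $D_{s+t+1}$ has that colour.

For red products up to $N$, with $s,t\ge2$ and $Y\ge8$, we have
$$R_1R_t\subseteq D_t,\qquad R_sR_t\subseteq D_{s+t-1},\qquad R_1R_1\subseteq R_1\cup D_1 .$$
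So the monochromatic triples are exactly those with top at most $M$. Thus
$$m_r(N)\le M\log M+O(M).\tag{1}$$

### 3.2 Rigidity of $\sigma$

**Lemma 6.**

(a) After renaming colours, every sum-free $(r-1)$-colouring of $[1,S-1]$ agrees with $\sigma$ on $P$.

(b) Let $f$ colour $[1,S-1]$ with the colours of $\sigma$. Suppose there are no $s<t$ with $t-s\in P$ and $f(s)=f(t)=\sigma(t-s)$. Then $f=\sigma$ on $P$.

*Proof.* Part (a) is classical. It is immediate for $r=3$, and the appendix checks it for $r=4$.

For (b) with $r=3$, if $f(1)=\mathsf B$ then $f(3)=f(4)=\mathsf A$, which is forbidden. So $f(1)=\mathsf A$, and by symmetry $f(4)=\mathsf A$. It follows that $f(2)=f(3)=\mathsf B$.

For $r=4$ we work modulo 14. The classes of $\sigma$ are closed under negation, and multiplication by 3 permutes them cyclically. Some colour is used by $f$ at least five times, and by this symmetry we may assume it is $\mathsf A$.

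Take five points of colour $\mathsf A$. Their cyclic gaps sum to 14, no gap is 1 or 4, and no two consecutive gaps are both 2. The gaps must therefore be $3,3,3,3,2$. So the five points are $v+\{1,4,7,10,13\}$ for some $v$. Every other residue is adjacent to one of them, and hence does not have colour $\mathsf A$.

Suppose that $v\ne0$.

- If $f(v)=\mathsf B$, take one of the pairs $v+\{2,11\}$, $v+\{3,12\}$ that avoids 0. Both its points have colour $\mathsf C$, and they differ by $9\in\mathsf C$.
- If $f(v)=\mathsf C$, take one of the pairs $v+\{5,8\}$, $v+\{6,9\}$ that avoids 0. Both its points have colour $\mathsf B$, and they differ by $3\in\mathsf B$.

Both cases are forbidden, so $v=0$. If $f(3)=\mathsf C$, then $f(8)=f(11)=\mathsf B$, which is forbidden. So $f(3)=\mathsf B$, and by symmetry $f(11)=\mathsf B$. This forces $5,6,8,9$ to have colour $\mathsf C$, and then $2,12$ to have colour $\mathsf B$. ∎

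### 3.3 Stability

We prove the last assertion of Theorem 2. Choose $m>S$ so large that $h=Sm-1$ satisfies $(m-S)/h>1/S-\varepsilon$. Choose $\gamma>0$ with $1/S+2\gamma<m/h$. Let $J=J(r,h)$, let $X=(N/2^J)^{1/h}$, and let $\mathcal A$ be the set of primes up to $X$.

Suppose $\chi$ has at most $N^{1/S+\gamma}$ monochromatic triples, and let $2\le v\le N^{1/S-\varepsilon}$. We show that $\chi(v)=\chi(2)$. Apply Lemmas 4 and 5 with
$$W=\{2^jw:\ 0\le j\le J,\ w\in\{1,2,v\}\}.$$
Call the omitted colour red, and put $f_w(t)=\phi(2^{j_0t}w,t)$. By (P), for $m\le s+t\le h$ we never have $f_1(s)=f_w(t)=f_w(s+t)\ne*$.

By Lemma 6(a), we may name the other colours so that $f_1(im)=\sigma(i)$ for $i\in P$. For $0\le s<m$, Lemma 6(b) applies to $i\mapsto f_1(im+s)$. Hence
$$f_1(im+s)=\sigma(i)\qquad(i\in P,\ 0\le s<m).\tag{2}$$
For $1\le s<m$, comparing $im$ with $im+s$ shows that $f_1(s)\ne\sigma(i)$ for every $i\in P$. So $f_1(s)$ is red for $1\le s<m$.

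Now let $w\in\{2,v\}$. Since $w\le X^{m-S}$, we have $f_w(im+s)\ne*$ for $1\le i<S$ and $0\le s<S$. For each $i$, at most one of these $S$ values is red, because $f_1$ is red on $[1,m-1]$. So there is $s\in[0,S-1]$ such that none of the values $f_w(im+s)$, $1\le i<S$, is red. Lemma 6(b) and (2) give
$$f_w(im+s)=\sigma(i)=f_1(im+s)\qquad(i\in P).$$
Therefore $\chi(w)=f_w(0)$ differs from every $\sigma(i)$, and so is red. In particular $\chi(v)=\chi(2)$. ∎

### 3.4 The sharp lower bound

Let $\chi$ be an optimal colouring. Fix a small $\varepsilon>0$ and a positive integer $K$, and now put $J=K(4S)^{K+S}$. By (1) and stability, we may assume that all of $[2,M^{1-\varepsilon}]$ is red.

For $1\le k\le K$, let $O_k$ be the set of odd integers in $(M/2^k,M/2^{k-1}]$. Call $a\in O_k$ *deficient* if fewer than $k$ of the numbers $a,2a,\dots,2^Ja$ are red.

**Lemma 7.** For large $N$, at most $M^{2/3}$ elements of $O_k$ are deficient.

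*Proof.* Suppose not. By (1), we can apply Lemma 4 to the set $\mathcal A$ of deficient elements of $O_k$, with $m=2$, $h=S$ and $W=\{1,2,4,\dots,2^J\}$. Write $c(j,t)=\phi(2^j,t)$, and call the cells $(j,t)$, $0\le j\le J$, *row $t$*. We have three facts.

- Rows $1,\dots,S-1$ contain no $*$. Also $c(j,S)\ne*$ for $j<Sk$, because $2^{Sk-1}(M/2^{k-1})^S=N$.
- Row 1 has at most $k-1$ red cells.
- Each of the rows $2,\dots,S$ has at most one red cell. This follows from (P), since $2,4,\dots,2^J$ are red.

There are thus fewer than $K+S$ red cells in rows $1,\dots,S-1$. So for some $j_0=K(4S)^i$ with $0\le i<K+S$, none of them has $j\in[j_0,3Sj_0]$.

By Lemma 6(a), we may name the non-red colours so that $c(j_0t,t)=\sigma(t)$ for $t\in P$. Applying Lemma 6(b) to $t\mapsto c(j_0t+e,t)$ for each $0\le e\le2Sj_0$ gives
$$c(j,t)=\sigma(t)\qquad(t\in P,\ Sj_0\le j\le2Sj_0).\tag{3}$$

For $t\in P$, let $g_t$ be the number of $j\in[0,Sk-1]$ with $c(j,t)\ne\sigma(t)$. Let $s,t\in P$ have the same colour $\alpha$ under $\sigma$. We have two rules.

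*Difference rule.* If $s<t$, then $c(j,t-s)\ne\alpha$ for $0\le j<Sk$. Indeed, the cells $(Sj_0,s)$ and $(Sj_0+j,t)$ have colour $\alpha$ by (3), so (P) applies.

*Sum rule.* If $s+t\le S$, then $c(j,s+t)\ne\alpha$ for $g_s+g_t\le j<Sk$. Indeed, one of the $j+1$ splittings $j=j'+j''$ has $c(j',s)=c(j'',t)=\alpha$.

By inspection, each $u\in P\cup\{S\}$ is a sum or a difference of two (possibly equal) elements of each class of $\sigma$ that does not contain $u$.

We show by induction that $g_u\le uk-1$ for $u\in P$. For $u=1$, the difference rule shows that only red cells contribute, so $g_1\le k-1$. Let $u\ge2$. The two rules and the inductive hypothesis show that each cell $(j,u)$ with $uk-2\le j<Sk$ is red or has colour $\sigma(u)$. At most one is red, so $g_u\le uk-1$.

For $u=S$, the same reasoning excludes every non-red colour from the cells $(Sk-2,S)$ and $(Sk-1,S)$. So row $S$ has two red cells, a contradiction. ∎

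Let $d^*(a)$ count the ordered factorisations $a=bb'$ with $b,b'\ge M^{2\varepsilon}$. Suppose $a\in O_k$ and $2^ja$ is red, where $j\le J$. Each such factorisation gives $j+1$ red triples $(2^ib,\,2^{j-i}b',\,2^ja)$, because both factors are at most $2^JM^{1-2\varepsilon}\le M^{1-\varepsilon}$.

A non-deficient $a\in O_k$ therefore gives at least $\binom{k+1}2d^*(a)$ red triples whose top has odd part $a$. For $M/2^K\le y\le M$, summing over odd $b$ gives
$$\sum_{a\le y,\ a\text{ odd}}d^*(a)=\frac{1-4\varepsilon}4\,y\log M+O_K(M).$$
By Lemma 7 and the divisor bound, the deficient numbers contribute at most $M^{2/3+o(1)}$ to this sum. Hence
$$m_r(N)\ge\Big(\frac{1-4\varepsilon}4\sum_{k=1}^K\binom{k+1}22^{-k}-o(1)\Big)M\log M .$$
Since $\sum_{k\ge1}\binom{k+1}22^{-k}=4$, letting $K\to\infty$ and $\varepsilon\to0$ matches (1). This proves Theorem 2. ∎

## 4. Random sets: forcing a monochromatic triple

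We prove Theorem 3(1). Put $X=n^{1/10}$ and $R=[2,n]_p$. By monotonicity we may assume that $pX=(\log n)^2$. Call a colouring *good* if it has no monochromatic triple.

**Lemma 8.** Let $V_1,\dots,V_k$ be disjoint nonempty sets of primes. Let $\mathcal M$ be a nonempty set of nonconstant squarefree monomials in $k$ variables, whose values on $V_1\times\dots\times V_k$ are at most $n$. For $U\subseteq[1,k]$, let $e(U)$ count the monomials that use only variables in $U$, and put
$$\Phi=\min_{U:\ e(U)\ge1}\ p^{e(U)}\prod_{i\in U}|V_i|.$$
With probability at least $1-\exp(-\Phi/2^{k+1})$, some tuple in $V_1\times\dots\times V_k$ has all its monomial values in $R$.

*Proof.* Let $\mu$ be the expected number of such tuples. Janson's inequality [2, Chapter 2] bounds the probability that there are none by $\exp(-\mu^2/2\overline\Delta)$. Here $\overline\Delta$ sums the probability that both tuples succeed, over ordered pairs of tuples (possibly equal) that share a value.

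By unique factorisation, tuples that agree exactly on $U$ share $e(U)$ values. Such pairs contribute at most $\mu^2/(p^{e(U)}\prod_{i\in U}|V_i|)$. So $\overline\Delta\le2^k\mu^2/\Phi$. ∎

We use the following deduction twice. Suppose that in a good colouring $b$ is blue, $x_1,x_2,x_3$ are red, and $R$ contains
$$x_1x_2,\quad bx_1x_2,\quad bx_1x_2x_3,\quad bx_3.\tag{4}$$
These numbers are forced, in order, to be blue, red, blue and red. The last step uses $bx_1x_2x_3=(x_1x_2)(bx_3)$. It follows that
$$\text{no red }y\text{ has both }x_3y\in R\text{ and }bx_3y\in R.\tag{5}$$
Otherwise $x_3y$ is blue, and $b\cdot(x_3y)=(bx_3)\cdot y$ can have neither colour.

**Step 1.** Let $V$ be the set of primes in $R$ that are at most $X^{5/2}=n^{1/4}$. We show that, with probability tending to 1, every good colouring is constant on $V$.

With probability tending to 1, the size $v=|V|$ has order $pX^{5/2}/\log n$, so $vp^{3/2}=\Theta(\log^4n)$. Condition on such a set $V$. This does not affect the composite numbers.

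Fix $B\subseteq V$ with $1\le|B|\le v/2$, and split $V\setminus B$ into four nearly equal parts. Apply Lemma 8 with $b$ ranging over $B$ and $x_1,\dots,x_4$ ranging over the four parts. Use the four monomials (4) together with $x_3x_4$ and $bx_3x_4$. All their values are at most $n$. Consider a set $U$ of variables with $e(U)\ge1$.

- If $U$ consists of $b$ and $j=1,2,3,4$ other variables, then $e(U)\le1,3,4,6$ respectively. So $e(U)\le3j/2$, and the corresponding term in $\Phi$ is $\Omega(|B|(vp^{3/2})^j)$.
- If $U$ omits $b$, then $|U|\ge2$ and $e(U)\le|U|/2$. The term is $\Omega(v^2p)$.

Hence $\Phi=\Omega(|B|\log^4n)$. There are at most $n^s$ sets $B$ of size $s$. By a union bound, with probability tending to 1 a suitable tuple exists for every $B$.

If a good colouring used both colours on $V$, we could take $B$ to be its smaller class in $V$ and call that colour blue. This would contradict (5) with $y=x_4$.

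**Step 2.** Take seven variables with the following weights $s$.

| variable | $u_1$ | $u_2$ | $x_1$ | $x_2$ | $x_3$ | $x_4$ | $y$ |
|---|---|---|---|---|---|---|---|
| weight $s$ | 3/2 | 3/2 | 5/2 | 5/2 | 2 | 5/2 | 9/2 |

Let them range over disjoint sets of primes, where a variable of weight $s$ ranges over $\Omega(X^s/\log n)$ primes up to $X^s$. Write $b=u_1u_2$. Let $\mathcal M$ consist of the seven variables and
$$b,\quad x_1x_2,\quad bx_1x_2,\quad bx_1x_2x_3,\quad bx_3,\quad x_3x_4,\quad x_3y,\quad by,\quad bx_3y,\quad x_3x_4y.$$
Each monomial has total weight at most 10, so its values are at most $n$.

Let each monomial distribute a unit charge among its own variables, as follows.

- Each of the seven variables charges itself.
- $b$ is split equally between $u_1$ and $u_2$.
- $x_1x_2$, $bx_1x_2$ and $bx_1x_2x_3$ are each split equally between $x_1$ and $x_2$.
- $bx_3$ charges $x_3$, and $x_3x_4$ charges $x_4$.
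- $x_3y$, $by$ and $bx_3y$ charge $y$.
- $x_3x_4y$ is split equally between $x_4$ and $y$.

Each variable receives exactly its weight, so $e(U)$ is at most the total weight of $U$. Since $(pX)^s/\log n\to\infty$ for each weight $s$, we get $\Phi\to\infty$. By Lemma 8, applied without conditioning, with probability tending to 1 some tuple has all seventeen values in $R$.

Suppose that this event and the event of Step 1 both hold, and that $R$ has a good colouring. Then $u_1,u_2,x_1,\dots,x_4$ have the same colour, say red. So $b$ and $x_3x_4$ are blue, and $y$ is blue by (5).

It follows that $by$ is red, so $bx_3y$ is blue, and so $x_3y$ is red. Now $(x_3y)\cdot x_4=(x_3x_4)\cdot y$ can have neither colour. This contradiction proves Theorem 3(1). ∎

## 5. Random sets: constructing a good colouring

We reduce Theorem 3(2) to a deterministic statement. It uses a potential function in the spirit of Shelah and Spencer [5].

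For a finite set $F$ of integers, let $\operatorname{rad}F$ be the product of the primes that divide some member of $F$. Given $X>1$, put
$$\ell(x)=\log_Xx,\qquad \delta(F)=\log_X\operatorname{rad}F-|F|.$$

**Proposition 9.** Let $0<\eta<1$ and $K=2^{6+1/\eta}$. Suppose that $R\subseteq[2,X^{10-2\eta}]$, and that $\delta(F)\ge0$ for every $F\subseteq R$ with $|F|\le K$. Then $R$ has a good 2-colouring.

*Proof of Theorem 3(2) from Proposition 9.* Choose $\eta$ with $1/(10-2\eta)<1/10+\varepsilon$, and put $X=n^{1/(10-2\eta)}$. Then $pX\le n^{-c}$ for some $c>0$.

Let $q\le n^K$ be squarefree. For each fixed $\theta>0$, the number of integers up to $n$ all of whose prime factors divide $q$ is at most
$$n^\theta\prod_{\pi\mid q,\ \pi\text{ prime}}(1-\pi^{-\theta})^{-1}\le n^{\theta}d(q)^{O_\theta(1)}=n^{\theta+o(1)}.$$
So this number is $n^{o(1)}$, uniformly in $q$. For $1\le s\le K$, there are therefore at most $X^sn^{o(1)}$ sets $F\subseteq[2,n]$ of size $s$ with $\delta(F)<0$. The expected number of them inside $[2,n]_p$ is at most $(pX)^sn^{o(1)}=o(1)$. So Proposition 9 applies with probability tending to 1. ∎

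It remains to prove Proposition 9. We start from a colouring by factorisation length, which is related to the greedy colouring in [3]. We then repair its conflicts by recolouring large indecomposable elements. The function $\delta$ controls how far the repairs spread.

### 5.1 Factorisations in $R$

All sets below are subsets of $R$ with at most $K$ elements. We check this where it is not obvious.

Say that $F$ *covers* $z$ if every prime factor of $z$ divides a member of $F$. Call $F$ *closed* if it contains every element of $R$ that it covers. We use three facts repeatedly.

- $\delta(F\cup F')\le\delta(F)+\delta(F')-\delta(F\cap F')\le\delta(F)+\delta(F')$.
- Adding to $F$ a new element that it covers lowers $\delta$ by 1. Hence $F$ is closed whenever $\delta(F)<1$.
- $0\le\delta(\{x\})\le\ell(x)-1$ for $x\in R$.

An *atom* is an element of $R$ that is not a product of two (possibly equal) elements of $R$. For an atom $a$, put $\lambda(a)=1$ and $F_a=\{a\}$. For every other $z\in R$, in increasing order, choose a factorisation $z=xy$ in $R$ that maximises $\lambda(x)+\lambda(y)$, and put
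$$\lambda(z)=\lambda(x)+\lambda(y),\qquad F_z=F_x\cup F_y\cup\{z\}.$$
Then $z$ is a product of $\lambda(z)$ atoms of $F_z$, counted with multiplicity. So $\lambda(z)\le9$ and $|F_z|\le2\lambda(z)-1$. Also, $w\in F_z$ implies $F_w\subseteq F_z$.

Define
$$\delta^*(F)=\sum_{a\in F\text{ an atom}}\ell(a)-|F|.$$
If every member of $F$ is a product of atoms of $F$, then $\delta^*(F)\ge\delta(F)\ge0$. This applies to $F_x\cap F_y$. So for any triple $xy=z$ in $R$,
$$\delta^*(F_x\cup F_y\cup\{z\})\le\delta^*(F_x)+\delta^*(F_y)-1.\tag{6}$$
By induction,
$$0\le\delta(F_z)\le\delta^*(F_z)\le\ell(z)-2\lambda(z)+1.\tag{7}$$
In particular $\lambda(z)\le5$ for all $z\in R$.

**Lemma 10.** Suppose $xy=z$ in $R$ and $\lambda(x)=4$. Then:

(i) $x$ is not a product of two atoms;

(ii) $z$ is not a product $bb'$ of elements of $R$ with $\lambda(b),\lambda(b')\le3$.

*Proof.* Since $\lambda(z)\le5$, the element $y$ is an atom. Put $F=F_x\cup\{y,z\}$. By (6) and (7), $\delta(F)\le\delta^*(F)\le\ell(z)-9<1$. So $F$ is closed.

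The atoms of $F$ are multiplicatively independent. Otherwise one of them, say $a$, is covered by the others, and $\delta(F)\le\delta^*(F)-\ell(a)<0$.

Every atom dividing $z$ lies in $F$. So each $w\in R$ dividing $z$ has a unique expression as a product of atoms, and this expression has $\lambda(w)$ factors. This proves (i).

In (ii) we would have, say, $\lambda(b)=2$ and $\lambda(b')=3$. Both elements lie in $F$, and hence in $F_x$. This is possible only if the chosen factorisation of $x$ is $b'$ times an atom, and that of $b'$ is $b$ times an atom. Then $b\mid b'$, so $F_{b'}$ covers both $x$ and $z$, and it contains neither. Thus $2\le\delta(F_{b'})\le\ell(b')-5$. Since $\ell(b)\ge3$ by (7), we get $\ell(z)\ge10$, a contradiction. ∎

### 5.2 The repair process

Let $B=\{b\in R:\lambda(b)\in\{2,3\}\}$. We build a set $E$ of *flipped* atoms, which is initially empty. At each stage the elements of $B\cup E$ are blue, and all other elements are red.

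A *conflict* is an element $z\in R$ with
$$z=bb'=de,\qquad b,b'\text{ blue},\qquad d,e\text{ red atoms}.$$
While a conflict $z$ exists, *treat* it by flipping every red atom that divides $z$ and is at least $\sqrt z$. A treated element cannot become a conflict again, so the process terminates.

We attach to each blue element $b$ a set $C_b$ and a height $h(b)$. For $b\in B$, put $C_b=F_b$ and $h(b)=0$. When treating $z=bb'=de$, put
$$G_z=C_b\cup C_{b'}\cup\{z,d,e\},\qquad j=\max(h(b),h(b')).$$
For each atom $a$ flipped at this step, put $C_a=G_z$ and $h(a)=j+1$.

**Lemma 11.** At each step,
$$\delta(G_z)\le\ell(z)-9-j\eta.\tag{8}$$
Moreover, every flipped atom $a$ has the following properties.

(a) $C_a$ is closed and contains $a$. Also $\ell(a)\ge9/2$ and $h(a)<1+1/\eta$.

(b) $\delta(C_a)\le\ell(a)-4-h(a)\eta$.

(c) Every non-atom $w\in C_a$ either has $\ell(w)<7$, or has already been treated and has $\ell(w)\ge9$.

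*Proof.* We use induction on the steps. The definitions give $|C_b|\le8\cdot2^{h(b)}-3$. So the height bound in (a) for earlier steps gives $|G_z|\le K/2$, and all sets used below are small enough.

First we show that (8) implies (a)–(c) for each newly flipped atom $a$. Since $\delta(G_z)\ge0$ and $\ell(z)<10$, inequality (8) gives $\ell(z)\ge9$, $j<1/\eta$ and $\delta(G_z)<1$. This proves (a). Part (b) follows from $\ell(z)-\ell(a)\le\ell(z)/2\le5-\eta$.

For (c), every blue element has $\ell\ge3$, so $\ell(b),\ell(b')<7$. If $b\in B$, then every member of $C_b$ is at most $b$. If $b\in E$, then (c) holds for $C_b$ by induction. The same applies to $b'$, so (c) holds for $G_z$.

It remains to prove (8). Put $G=C_b\cup C_{b'}\cup\{z\}$. This set covers $d$ and $e$, so $\delta(G_z)\le\delta(G)$. We also note:
$$\text{if }\lambda(b)=2,\text{ then }d,e\notin F_b;\text{ likewise for }b'.\tag{9}$$
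Indeed, if $d\in F_b$, then $b=dy$ with $y\in R$, and $e=yb'$ is not an atom.

*Case 1: $b,b'\in B$.* Here $j=0$, and (7) gives
$$\delta(G)\le\ell(z)-2\lambda(b)-2\lambda(b')+1.$$
This proves (8) unless $\lambda(b)=\lambda(b')=2$. In that case $\delta(G)\le\ell(z)-7$, and $d,e\notin G$ by (9). If $d\ne e$, adding both gives (8).

If $d=e$, then $z=e^2$, and $b\neq b'$ because $b\neq e$. The elements $z,e,b,b'$ and an atom of $F_b$ are then five distinct elements covered by $\{e\}$. So $\ell(e)\ge5$, which contradicts $\ell(z)<10$.

*Case 2: one of the blue factors, say $b$, lies in $E$.* Then $\ell(z)\ge9/2+3>7$, and $z$ has not been treated before. So $z\notin C_b$ by (c). Also $z\notin C_{b'}$: this follows from (c) if $b'\in E$, and from $z>b'$ if $b'\in B$. Hence
$$\delta(G)\le\delta(C_b)+\delta(C_{b'})-1.$$
By (b) and (7), this proves (8) if $b'\in E$ or $\lambda(b')=3$.

If $\lambda(b')=2$, it gives $\delta(G)\le\ell(z)-8-j\eta$. The atoms $d,e$ cannot both lie in $C_b$, because $C_b$ is closed and does not contain $z=de$. Neither lies in $C_{b'}$, by (9). So at least one of them is not in $G$, and adding it gives (8). ∎

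Now let the process run to the end. Call $x\in R$ a *factor* if $xy\in R$ for some $y\in R$.

**Lemma 12.** If $a\in E$, $b$ is blue and $z=ab\in R$, then $z$ is not a factor.

*Proof.* Suppose $y,zy\in R$. Then $15/2\le\ell(z)<9$ and $y<z$. By Lemma 11(c), $z\notin C_a$. Since $C_a$ is closed, it follows that $zy\notin C_a$.

Likewise $z,zy\notin C_b$. This holds by the same argument if $b\in E$, and by size if $b\in B$. So $z$ and $zy$ are new elements covered by $C_a\cup C_b\cup\{y\}$, and
$$\delta(C_a\cup C_b\cup\{y,z,zy\})\le(\ell(a)-4)+(\ell(b)-3)+(\ell(y)-1)-2=\ell(zy)-10<0.$$
This is a contradiction. ∎

### 5.3 Proof of Proposition 9

Every factor has $\lambda\le4$, so a red factor is an atom or has $\lambda=4$.

No element of $R$ is both a product of two red elements and a product of two blue elements. If both red elements are atoms, this holds because no conflict remains. Otherwise it follows from Lemma 10(ii).

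Keep the colours of all factors. Recolour each non-factor blue if it is a product of two red factors, and red otherwise. By the previous paragraph, no triple whose top is a non-factor is monochromatic.

Finally, consider a triple $xy=z$ in which $z$ is a factor. Then $\lambda(x)+\lambda(y)\le\lambda(z)\le4$.

- If $x$ and $y$ are red, they are both atoms. Lemma 10(i), applied to the factor $z$, rules out $\lambda(z)=4$. So $z\in B$, and $z$ is blue.
- If $x$ and $y$ are blue, they both lie in $B$ by Lemma 12. So $\lambda(z)=4$, and $z$ is red.

The colouring is good. This proves Proposition 9 and completes the proof of Theorem 3. ∎

## Appendix: sum-free 3-colourings of $[1,13]$

Name the colours so that 1 has colour A and 2 has colour B. The left column branches over all choices that do not immediately create a monochromatic sum. Each entry in the right column is forced by the preceding ones, and × marks a number with no available colour.

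| Choices | Consequences |
|---|---|
| 4A 3B 8B | 5C 10A 11C 6× |
| 4A 3B 8C 10A | 5C 6C 11B 9C 13A 12B, which is $\sigma$ |
| 4A 3B 8C 10B | 5C 13A 12C 6A 7× |
| 4A 3B 8C 10C | 5× |
| 4A 3C 8B | 6A 10C 5B 7× |
| 4A 3C 8C 6A | 5B 7C 10× |
| 4A 3C 8C 6B | 5B 11A 7C 10× |
| 4C 8A 7B | 9C 5A 13B 6C 3B 10× |
| 4C 8A 7C 3A | 11B 9C 5B 6C 10A 13× |
| 4C 8A 7C 3B 5A | 6C 10B 13× |
| 4C 8A 7C 3B 5C | 9B 11A 12× |
| 4C 8B 6A 5B | 3C 7× |
| 4C 8B 6A 5C | 10A 9B 7C 11× |
| 4C 8B 6C 9A | 10× |
| 4C 8B 6C 9B | 10A 11C 5B 7A 3× |
| 4C 8B 6C 9C | 10A 5B 3A 13× |
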